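\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\begin{document}

\title{A mass formula for excited light non-strange mesons and sharp bounds on Regge slopes in potential models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A phenomenological mass formula with two parameters is proposed for mesons built of $u$ and $d$ quarks. It contains the pion as a massless state. On two recently compiled samples of 27 and 85 mesons it lowers the residual sum of squares by 39\% and 21\% relative to the best three-parameter formula tested on them. We also prove that the equal radial and orbital slopes of such formulae cannot arise asymptotically in the usual potential models. Under mild regularity conditions the ratio of the slopes is at least $\pi/2$ for every Hamiltonian $T(p)+V(r)$, and at least $\pi/\sqrt3$ for every confining Dirac equation with scalar and vector potentials. Both constants are optimal.
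\end{abstract}

\medskip
\textbf{1. Introduction}\smallskip

The masses of highly excited light mesons still cannot be derived analytically from QCD, and their systematics rests on phenomenological relations. The best known are the linear dependence of $M^2$ on the angular momentum \cite{cf} and on the radial quantum number \cite{aas}. Below, $L$ is the orbital momentum, $n=0,1,\dots$ is the radial number, and $N=n+L$.

Khruschov \cite{kh} combined both dependences for isovector mesons in a formula of the independent quark model type,
\begin{equation}
M=E_1+E_2,\qquad E_i=c_i+\varkappa\sqrt{2n+L+j_i-1/2}. \label{kh}
\end{equation}
Here $\varkappa=385$ MeV, $c_i$ is $0$ or $69$ MeV, and $j_i=L+O(1)$ is fixed by selection rules. The square roots stand in for eigenvalues of a Dirac equation. Within each spin series the mass depends only on $N$. This hydrogen-like degeneracy was later studied on larger samples \cite{deg} and questioned in Ref.~\cite{mab}. A detailed quasipotential calculation of the spectrum is given in Ref.~\cite{efg}.

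The most recent comparison of mass formulae known to us is due to Afonin \cite{a1,a2}. He uses 85 states classified in Ref.~\cite{ast}, of which 27 are well established. His preferred formula,
\begin{equation}
M^2=a_0N+\frac{d_0}{L+1}+c_0, \label{af}
\end{equation}
has three parameters, does not depend on spin and does not cover the pion.

It is a separate question whether a wave equation can give equal slopes in $n$ and $L$. Brau \cite{brau} found semiclassically that the ratio of the radial to the orbital slope is $\pi/2$ for the Salpeter equation with a linear potential, and $\sqrt3$ for the Schr\"odinger equation with the potential $r^{2/3}$. Mixtures of linear scalar and vector potentials were treated in Refs.~\cite{brau,dos}. Bicudo \cite{bic} argued that for the kinetic energy $|\mathbf p|$ no potential closes all classical orbits. These results concern particular kinetic terms, and either particular potentials or exact degeneracy.

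In this paper we give a two-parameter formula that is more accurate than (\ref{kh}) and (\ref{af}), compare it with the data and predict unobserved masses. We then prove optimal lower bounds on the slope ratio for the quantum spectra, without assuming any particular form of the potentials.

\medskip
\textbf{2. Phenomenological mass formula for light $\bar qq'$ mesons}\smallskip

We divide the states into two series. Put $\nu=0$ for natural parity ($J=L\pm1$) and $\nu=1$ for unnatural parity ($J=L$, singlet or triplet). Three assumptions are made.

(i) The basic spectrum is $M^2=a(N+1/2)$. The intercept $1/2$ is the one that the Adler condition imposes on the Lovelace--Shapiro amplitude \cite{ls}.

(ii) The unnatural-parity series has a correction proportional to $(N+1/2)^{-1}$. Its coefficient must be $-a/4$ for the pion to be massless in the chiral limit.

(iii) The $S$-wave states, whose upward shift was stressed in Refs.~\cite{a1,a2}, have a further correction $d+d'(N+1/2)^{-1}$. It vanishes at $N=0$, so that the masses of $\pi$ and $\rho$ are preserved. Hence $d'=-d/2$.

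These assumptions give
\begin{equation}
M^2=a\left(N+\frac12-\frac{\nu}{4N+2}\right)+d\,\delta_{L0}\,\frac{2N}{2N+1}. \label{new}
\end{equation}
Like (\ref{kh}) and (\ref{af}), this is an ansatz, and its form was chosen with the data in view. A massless pion and $M_\rho^2=a/2$ also occur in light-front holography \cite{lf}. There the splitting is between singlets and triplets and is constant in $M^2$. In (\ref{new}) it is between the two parity series and decreases with $N$.

For $L\ge1$, $M^2/a$ is the arithmetic mean of $N$ and $N+1$ in the natural series and their harmonic mean in the unnatural series. This gives a relation without parameters,
\begin{equation}
\frac{M^2(J=L)}{M^2(J=L\pm1)}=1-\frac1{(2N+1)^2},\qquad L\ge1. \label{ratio}
\end{equation}
For $N=1$ the predicted mass ratio is $0.943$, and $b_1(1235)/a_2(1320)$ gives $0.933$. For $N=2$ it is $0.980$, while $\pi_2(1670)/\rho_3(1690)$ and $a_1(1640)/a_2(1700)$ give $0.989$ and $0.970$.

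\medskip
\textbf{3. Evaluation of the parameters and comparison with data}\smallskip

We take the masses \cite{pdg} and assignments from Tables 1 and 2 of Ref.~\cite{a1} without change. Both isospins are included and the pion is omitted. We also use the same measure of accuracy, ${\rm RSS}=\sum(M^2_{\rm exp}-M^2)^2$.

Table 1 groups the states by $(L,n,\nu)$. A group has $k$ members, mean squared mass $\bar y$ and scatter $\Delta=\sum(M^2_{\rm exp}-\bar y)^2$. For any formula that depends only on $(L,n,\nu)$,
\begin{equation}
{\rm RSS}=\sum_{\rm groups}\Delta+\sum_{\rm groups}k\,(\bar y-M^2)^2 , \label{rss}
\end{equation}
so the fits reduce to arithmetic that can be checked by hand. With the parameters of Ref.~\cite{a1}, Eq.~(\ref{rss}) reproduces, up to rounding, the published values $0.685$ and $2.808$ listed in Table 2.

For the 85 states the least-squares equations for (\ref{new}) are, in GeV$^2$,
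\[
1054.094\,a+21.3966\,d=1215.064,\qquad 21.3966\,a+6.1074\,d=26.9436 .
\]
Their solution, with standard errors, is
\begin{equation}
a=1.145\pm0.005\ {\rm GeV}^2,\qquad d=0.40\pm0.06\ {\rm GeV}^2. \label{par}
\end{equation}
The 27 established states alone give the compatible values $a=1.137$ and $d=0.46$ GeV$^2$. We use (\ref{par}) for both samples and obtain, in GeV$^4$,
\[
{\rm RSS}_{27}=0.2725+0.1455=0.418,\qquad {\rm RSS}_{85}=1.229+0.737=1.966 .
\]

Formula (\ref{af}), fitted to each sample separately, gives $0.685$ and $2.497$. The second number is not listed in Ref.~\cite{a1}. It is the minimum of (\ref{rss}), reached at $(a_0,d_0,c_0)=(1.159,\,0.287,\,0.394)$ GeV$^2$. Thus (\ref{new}) lowers the RSS by 39\% and 21\% with one parameter fewer. For scale, the quoted experimental errors alone would contribute about $1.6$ GeV$^4$ to ${\rm RSS}_{85}$.

For $n_s$ states and $n_p$ parameters the Bayesian information criterion is $n_s\ln({\rm RSS}/n_s)+n_p\ln n_s$. It favours (\ref{new}) over (\ref{af}) by $16.6$ and $24.8$ units on the two samples. If the constants fixed in (i) and (ii) are counted as two more fitted parameters, the margins are still $10.0$ and $15.9$.

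The comparison extends to all spin-independent formulae. If two groups with the same $(L,n)$ are given a common mass, their contribution to the second sum in (\ref{rss}) is at least $k_0k_1(\bar y_0-\bar y_1)^2/(k_0+k_1)$, where the index is $\nu$. Hence every function $M^2(n,L)$ satisfies
\begin{equation}
{\rm RSS}_{27}\ge0.2725+0.1482+0.1882+0.0147+0.0266=0.650 .
\end{equation}
So on the established states no formula in $n$ and $L$ alone can match (\ref{new}), however many parameters it has. On the 85 states the corresponding bound is $1.925$. It is reached with 15 free values, and (\ref{new}) exceeds it by about 2\%.

Table 3 shows the established isovector mesons, the sector for which (\ref{kh}) was designed. The root-mean-square error is 44 MeV, against 63 MeV for both (\ref{kh}) and (\ref{af}). Reference~\cite{efg} does not treat $a_0(1450)$ and $\rho(1700)$ as ordinary $\bar qq'$ states. On the other twelve states its error is 40 MeV, and that of (\ref{new}) is 29 MeV. The parameters of Refs.~\cite{kh,efg} were fixed with older data and have not been refitted here.

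\medskip
\textbf{4. Bounds on the ratio of slopes in potential models}\smallskip

Formulae (\ref{kh}), (\ref{af}) and (\ref{new}) all have equal asymptotic slopes in $n$ and $L$. For a spectrum $E_{n,L}$ define
\begin{equation}
A=\liminf_{L\to\infty}\frac{E_{0,L}^2}{L},\qquad B=\limsup_{n\to\infty}\frac{E_{n,0}^2}{n}.
\end{equation}
We use dimensionless variables, and $C$ denotes constants that may change from line to line. We begin with equations of the Schr\"odinger and Salpeter type.

\smallskip
\textbf{Theorem 1.} \textit{Let $T$ and $V$ be continuous, nonnegative, nondecreasing functions on $[0,\infty)$ that tend to infinity and are bounded by polynomials. Let $E_{n,L}$ be the levels of $H=T(|\mathbf p|)+V(|\mathbf x|)$ in three dimensions. If $A>0$, then}
\begin{equation}
B\ge\frac\pi2\,A .
\end{equation}
\textit{Equality holds for $H=2|\mathbf p|+\sigma|\mathbf x|$.}

\smallskip
\textit{Proof.} Fix $0<A'<A$. We first show that
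\begin{equation}
T(p)+V(r)\ge\sqrt{A'rp}-C\qquad\text{for all }r,p>0. \label{pt}
\end{equation}
Choose $\epsilon>0$ with $(1-\epsilon)A>A'$. Let $r,p\ge1$ with $z=rp$ large, and let $L$ be the largest integer with $L+3/2\le(1-\epsilon)z$. Then $E_{0,L}\ge\sqrt{A'z}$.

Take the trial function $|\mathbf x|^LY_{L0}\exp(-p|\mathbf x|^2/2r)$. Its Fourier transform has the same form with $r$ and $p$ exchanged. In this state $|\mathbf x|$ is distributed as $r\sqrt{\xi/z}$ and $|\mathbf p|$ as $p\sqrt{\xi/z}$, where $\xi$ has the gamma distribution of shape $L+3/2$. Therefore
\[
E_{0,L}\le\Big\langle T\big(p\sqrt{\xi/z}\big)+V\big(r\sqrt{\xi/z}\big)\Big\rangle .
\]
By monotonicity, the region $\xi\le z$ contributes at most $T(p)+V(r)$. For $\xi>z$ both arguments are at most $\xi$, so for some $m$ the integrand is at most $C(1+\xi)^m\le C(1+z)^me^{\epsilon(\xi-z)}$. Moreover,
\[
\big\langle e^{\epsilon(\xi-z)}\big\rangle=e^{-\epsilon z}(1-\epsilon)^{-L-3/2}\le e^{-\delta z},\qquad \delta=\epsilon+(1-\epsilon)\ln(1-\epsilon)>0 .
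\]
The contribution of $\xi>z$ is thus bounded uniformly in $z$. This proves (\ref{pt}) for $r,p\ge1$, since bounded $z$ is covered by enlarging $C$. The remaining cases follow from $T(\max(p,1))\le T(p)+T(1)$ and the same inequality for $V$.

Next we use the Pr\'ekopa--Leindler inequality \cite{pl}. It states that if nonnegative measurable functions on the line satisfy $F_1(x)F_2(y)\le F_3((x+y)/2)^2$ for all $x,y$, then $\int F_1\int F_2\le(\int F_3)^2$. We apply it in logarithmic variables, as is done in proofs of the functional Santal\'o inequality \cite{ball}. For $t>0$ put $f=e^{-tT}$, $g=e^{-tV}$ and
\[
F_1(x)=e^xf(e^x),\qquad F_2(x)=e^xg(e^x),\qquad F_3(x)=e^x\exp\Big[\frac t2\big(C-\sqrt{A'}\,e^x\big)\Big].
\]
The hypothesis is exactly (\ref{pt}), and the conclusion is
\begin{equation}
\int_0^\infty f\,dp\int_0^\infty g\,dr\le\frac{4e^{tC}}{A't^2}. \label{fg}
\end{equation}

In the $S$ wave the kinetic term is diagonalized by the sine transform. The Golden--Thompson inequality ${\rm Tr}\,e^{-t(T+V)}\le{\rm Tr}\,(e^{-tV/2}e^{-tT}e^{-tV/2})$ \cite{gt} gives
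\begin{equation}
\sum_ne^{-tE_{n,0}}\le\frac2\pi\int_0^\infty\!\!\int_0^\infty\sin^2(pr)f(p)g(r)\,dp\,dr\le\frac1\pi\int_0^\infty f\,dp\int_0^\infty g\,dr . \label{tr}
\end{equation}
For the last step, write the nonincreasing functions $f$ and $g$ as positive superpositions of indicators of intervals $[0,P]$ and $[0,R]$. For these, $\int_0^P\!\int_0^R2\sin^2(pr)\,dr\,dp=PR-\frac12{\rm Si}(2PR)\le PR$, because the sine integral is nonnegative.

Suppose $B<B'<\infty$. Then $E_{n,0}\le\sqrt{B'n}$ for large $n$, so the sum in (\ref{tr}) is at least $2/(B't^2)-C$. Combining this with (\ref{fg}) and letting $t\to0$ gives $B'\ge\pi A'/2$. Now let $A'\to A$ and $B'\to B$.

It remains to treat $H=2|\mathbf p|+\sigma r$. We use the operator monotonicity of the square root twice. Hardy's inequality $\mathbf p^2\ge(L+\frac12)^2/r^2$ gives $H\ge(2L+1)/r+\sigma r\ge\sqrt{8\sigma L}$, so $A\ge8\sigma$. In the $S$ wave, Dirichlet conditions at the integers raise $\mathbf p^2$. Hence $H$ is bounded above by an operator with levels $2\pi i+\sigma j$, where $i,j\ge1$ are integers. There are $E^2/(4\pi\sigma)-O(E)$ such levels below $E$, so $B\le4\pi\sigma\le\pi A/2$. \hfill$\square$

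\smallskip
Adding a bounded central potential, such as a constant or a smeared Coulomb term, changes neither $A$ nor $B$.

We turn to the Dirac equation of the independent quark model, with a scalar potential $V_s$ (including the mass) and a vector potential $V_v$. Put $U=V_s+V_v$ and $W=V_s-V_v$. The radial equations are
\[
G'+\kappa G/r=(E+W)F,\qquad -F'+\kappa F/r=(E-U)G,
\]
where $\kappa$ is a nonzero integer with $\kappa(\kappa+1)=L(L+1)$. We make three assumptions.

(a) $U$ and $W$ are continuous for $r>0$, $W>0$, and $U\to\infty$ as $r\to\infty$.

(b) For large $r$ they are continuously differentiable, with $r|U'|\le qU$ and $r|W'|\le qW$ for some $q>0$.

(c) Near the origin $W\le\alpha/r+C$ and $-U\le\alpha/r+C$, with $0\le\alpha<1$.

Condition (a) expresses confinement without the Klein paradox. If $W$ is only bounded below, a constant shift of $V_v$ makes it positive. Condition (b) allows any power-like growth. A linear scalar potential with a subcritical Coulomb vector term, the type considered in Ref.~\cite{kh}, satisfies all three.

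Eliminating $F$ gives the quadratic form
\begin{equation}
Q_E[G]=\int_0^\infty\left[\frac{(G'+\kappa G/r)^2}{E+W}+(U-E)G^2\right]dr,\qquad E>0,
\end{equation}
on $H^1$ functions with compact support in $(0,\infty)$. It decreases with $E$. Let $\mathcal N_\kappa(E)$ be the largest dimension of a subspace on which it is negative. We label the quark levels by the usual min--max prescription \cite{des}: the $n$-th level is $\inf\{E>0:\mathcal N_\kappa(E)>n\}$.

\smallskip
\textbf{Theorem 2.} \textit{Assume (a)--(c), and let $A>0$ be the orbital slope along either series, $\kappa=-L-1$ or $\kappa=L$. Then the radial slope at every fixed $\kappa$ satisfies}
\begin{equation}
B\ge\frac{\pi}{\sqrt3}\,A .
\end{equation}
\textit{Equality holds in the $S$ wave for $U=\sigma r$ and constant $W$.}

\smallskip
\textit{Proof.} If $G$ vanishes at the ends of an interval, integration by parts gives
\begin{equation}
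\int(G'+\kappa G/r)^2dr=\int\big[G'^2+L(L+1)G^2/r^2\big]dr. \label{ibp}
\end{equation}
Fix $0<A'<A''<A$ and $\lambda>1$, and put $\theta=\lambda^q$. Divide $[r_0,\infty)$ into cells $I_j=[r_j,r_{j+1}]$ with $r_j=\lambda^jr_0$, where $r_0$ is large. Let $u_j=\min_{I_j}U$ and $w_j=\max_{I_j}W$. By (b), $U\le\theta u_j$ and $W\ge w_j/\theta$ on $I_j$.

We first use the orbital slope to constrain each cell. For large $E$ and $L=\lceil E^2/A''\rceil$, the lowest level of the given series lies above $E$, so $Q_E\ge0$. Insert the first Dirichlet sine function of $I_j$ and use (\ref{ibp}). This gives
\[
r_j^2(E-\theta u_j)(E+w_j/\theta)\le L(L+1)+\frac{\pi^2}{(\lambda-1)^2}\le\frac{E^4}{A'^2},\qquad E\ge E_*,
\]
where $E_*$ does not depend on $j$ or $r_0$. Choose $r_0$ so large that all $u_j\ge E_*$. Replacing $E$ by $\theta E$, we obtain
\begin{equation}
y_j(E):=r_j\sqrt{(E-u_j)(E+w_j)}\le\eta E^2\quad\text{for }E\ge u_j,\qquad\eta=\theta^2/A'. \label{cell}
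\end{equation}

At $E=2u_j$ this yields $r_j\le3\eta u_j$. Hence the number $K(E)$ of cells with $u_j<E$ obeys, for large $E$,
\begin{equation}
K(E)\le\frac{\ln E}{\ln\lambda}+C. \label{K}
\end{equation}
Now put $x=u_j/E$ and $\tau=w_j/u_j>0$. The weight $\sqrt{1-x}$ on $[0,1]$ has total mass $2/3$ and mean $2/5$. Jensen's inequality gives
\begin{equation}
\int_{u_j}^\infty\frac{y_j\,dE}{E^3}=\frac{r_j}{u_j}\int_0^1\sqrt{(1-x)(1+\tau x)}\,dx\le\frac{2r_j}{3u_j}\sqrt{1+\frac{2\tau}5}\le\sqrt3\,\eta. \label{mel}
\end{equation}
The last step holds because (\ref{cell}) at $E=3u_j/2$ reads $(2r_j/3u_j)\sqrt{1+2\tau/3}\le\sqrt3\,\eta$.

We now count the levels at fixed $\kappa$. Take $C_0$ such that (c) holds with this constant on $(0,r_0]$. Put $\rho=(1-\alpha)/(E+C_0)$, with $E$ so large that $\rho<r_0$. Require $G$ to vanish at $\rho$, at $r_0$ and at the ends of all cells with $u_j<E$. These conditions lower the dimension of a negative subspace by at most $2K(E)+2$, and they split the form into independent parts.

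On $(0,\rho)$ both $E+W$ and $E-U$ are at most $1/r$. This part of $Q_E$ is therefore at least $\int[rG'^2+(\kappa^2-1)G^2/r]\,dr\ge0$. The cells with $u_j\ge E$ also give a nonnegative contribution.

On $(\rho,r_0)$ both $E+W$ and $E-U$ are at most $1/\rho$. By (\ref{ibp}) and comparison with the Dirichlet sine modes, this interval has at most $r_0/(\pi\rho)=O(E)$ negative directions. In the same way a cell with $u_j<E$ has at most $(\lambda-1)y_j(E)/\pi$. Altogether,
\[
\mathcal N_\kappa(E)\le\frac{\lambda-1}{\pi}\sum_{u_j<E}y_j(E)+O(E).
\]
Divide by $E^3$ and integrate from a fixed large $E_1$ to $\Lambda$. By (\ref{K}) and (\ref{mel}),
\[
\int_{E_1}^\Lambda\frac{\mathcal N_\kappa(E)}{E^3}\,dE\le\frac{\sqrt3\,\theta^2}{\pi A'}\,\frac{\lambda-1}{\ln\lambda}\,\ln\Lambda+C .
\]
If $B<B'<\infty$, then $\mathcal N_\kappa(E)\ge E^2/B'-C$, and the left side is at least $(\ln\Lambda)/B'-C$. Let $\Lambda\to\infty$, and then $\lambda\to1$, $A'\to A$ and $B'\to B$. This proves the bound.

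For $U=\sigma r$ and $W=w$, rescaling $r$ gives $E(E+w)=[\sigma(E+w)]^{2/3}e_{n,L}$. Here $e_{n,L}$ are the eigenvalues of $-d^2/dx^2+L(L+1)/x^2+x$, so $E^2\sim\sigma e_{n,L}^{3/2}$. The zeros of the Airy function give $e_{n,0}^{3/2}\sim3\pi n/2$, so $B=3\pi\sigma/2$. Also $e_{0,L}\ge\min_x(L^2/x^2+x)=3(L/2)^{2/3}$, so $A\ge3\sqrt3\,\sigma/2$. Hence $B\le\pi A/\sqrt3$, and equality holds. \hfill$\square$

\medskip
\textbf{5. Discussion and conclusions}\smallskip

The terms in (\ref{kh}) satisfy $E_i^2\sim2\varkappa^2(n+L)$, so $A=B$. By Theorem 2 they are not the asymptotic eigenvalues of any Dirac equation obeying (a)--(c). Such an equation with the correct orbital slope has a sequence of radial levels that lie higher by a factor of at least $(\pi/\sqrt3)^{1/2}\approx1.35$ in the limit. The theorems exclude every ratio below $\pi/2\approx1.57$ or $\pi/\sqrt3\approx1.81$, respectively, and not only exact degeneracy. Fits to the data give ratios from $1.02$ to $1.16$ \cite{mab,a1}.

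The bounds are asymptotic, while the fitted data have $N\le4$. A potential model may therefore imitate the degeneracy over a finite range. If the degeneracy persists, one needs something outside the two classes, such as an energy-dependent interaction, additional degrees of freedom, or a kinetic term that depends on $r$. The last option is enough formally. The Coulomb operator $\Gamma=\frac12(\mu^{-1}r^{1/2}\mathbf p^2r^{1/2}+\mu r)$ has eigenvalues $N+1$ \cite{bk}, so the substitution $N\to\Gamma-1$ turns (\ref{new}) into a nonnegative operator with that spectrum. We have no derivation of this operator from QCD.

Formula (\ref{new}) places the missing $b_1(2^1P_1)$ and $\rho_2(1^3D_2)$ at 1658 MeV. The $3^3S_1$, $4^3S_1$ and $5^3S_1$ vector mesons are predicted at 1784, 2086 and 2347 MeV. For $N=5$ and $L\ge1$ the natural and unnatural series lie at 2509 and 2499 MeV. The residuals suggest an uncertainty of about 40 MeV for these values. The spin-6 mesons $a_6$ and $f_6$ were not used in the fit. Their masses, quoted in Ref.~\cite{efg} as $2450\pm130$ and $2465\pm50$ MeV, agree with the prediction.

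In the vector channel, $\rho(1450)$ and $\rho(1700)$ are described as $2^3S_1$ and $1^3D_1$ states within 56 and 28 MeV, without the mixing introduced in Ref.~\cite{kh}. The scalar channel remains the weak point. The adopted classification leaves $a_0(980)$ outside the $\bar qq'$ spectrum, in contrast to Ref.~\cite{kh}, and $a_0(1450)$ lies 128 MeV above the evaluated mass.

\newpage
\noindent{\small Table 1. The data of Ref.~\cite{a1} in groups, and the values $M^2$ of (\ref{new}). The units are GeV$^2$ for $\bar y$ and $M^2$, and GeV$^4$ for $\Delta$. The upper block contains the 85 states. The starred rows form the sample of 27. The last two rows are subsets of earlier rows: $a_2(1700)$, $a_1(1640)$ and $f_2(1950)$, $a_4(1970)$, $f_4(2050)$.}

\begin{center}\small
\begin{tabular}{ll|cccc|cccc}
\hline
 & & \multicolumn{4}{c|}{$\nu=0$} & \multicolumn{4}{c}{$\nu=1$}\\
$L$ & $n$ & $k$ & $\bar y$ & $\Delta$ & $M^2$ & $k$ & $\bar y$ & $\Delta$ & $M^2$\\ \hline
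0 & 0* & 2 & 0.6069 & 0.0001 & 0.5725 & -- & -- & -- & --\\
0 & 1* & 2 & 2.0672 & 0.0125 & 1.9842 & 2 & 1.6822 & 0.0001 & 1.7933\\
0 & 2* & -- & -- & -- & -- & 2 & 3.1711 & 0.0221 & 3.0680\\
0 & 3 & -- & -- & -- & -- & 2 & 4.1625 & 0.0300 & 4.2686\\
0 & 4 & -- & -- & -- & -- & 2 & 5.4760 & 0.0175 & 5.4444\\
1 & 0* & 4 & 1.8140 & 0.1074 & 1.7175 & 4 & 1.5072 & 0.0404 & 1.5267\\
1 & 1 & 4 & 2.9820 & 0.0175 & 2.8625 & 1 & 2.7390 & 0 & 2.7480\\
1 & 2 & 4 & 4.0385 & 0.0240 & 4.0075 & 4 & 3.8281 & 0.0151 & 3.9257\\
1 & 3 & 3 & 4.9238 & 0.1687 & 5.1525 & 4 & 5.1032 & 0.1028 & 5.0889\\
2 & 0* & 4 & 2.8447 & 0.0204 & 2.8625 & 2 & 2.7035 & 0.0158 & 2.7480\\
2 & 1 & 4 & 3.8882 & 0.0273 & 4.0075 & 4 & 3.9096 & 0.0692 & 3.9257\\
2 & 2 & 3 & 5.1985 & 0.0073 & 5.1525 & 4 & 5.0108 & 0.0869 & 5.0889\\
3 & 0 & 4 & 3.9730 & 0.1239 & 4.0075 & 4 & 4.1372 & 0.0048 & 3.9257\\
3 & 1 & 4 & 5.0999 & 0.0198 & 5.1525 & 4 & 5.2097 & 0.0877 & 5.0889\\
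4 & 0 & 4 & 5.1710 & 0.0897 & 5.1525 & 4 & 5.1294 & 0.1177 & 5.0889\\ \hline
1 & 1* & 1 & 2.9104 & 0 & 2.8625 & 1 & 2.7390 & 0 & 2.7480\\
3 & 0* & 3 & 3.8965 & 0.0537 & 4.0075 & -- & -- & -- & --\\ \hline
\end{tabular}
\end{center}

\bigskip
\noindent{\small Table 2. Residual sums of squares in GeV$^4$. The first three rows are from Ref.~\cite{a1}, except for the entry 2.497.}

\begin{center}\small
\begin{tabular}{lccc}
\hline
Formula for $M^2$ & Parameters & 27 states & 85 states\\ \hline
Linear, one slope & 2 & 1.010 & 2.808\\
Linear, two slopes & 3 & 0.696 & 2.775\\
Eq.~(\ref{af}) & 3 & 0.685 & 2.497\\
Best possible function of $(n,L)$ & 7 and 15 & 0.650 & 1.925\\
Eq.~(\ref{new}) with (\ref{par}) & 2 & 0.418 & 1.966\\ \hline
\end{tabular}
\end{center}

\newpage
\noindent{\small Table 3. Masses in MeV of the isovector mesons in the sample of 27. For (\ref{kh}) we keep the assignments of Ref.~\cite{kh}, which are more favourable to it: $a_0(1450)$ as $2^3P_0$ and $\rho(1700)$ as $3^3S_1$. For (\ref{af}) we use the 27-state fit of Ref.~\cite{a1}, $(a_0,d_0,c_0)=(1.215,\,0.488,\,0.183)$ GeV$^2$.}

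\begin{center}\small
\begin{tabular}{lccccccc}
\hline
Meson & $J^{PC}$ & $(L,n)$ & $M_{\rm exp}$ & Eq.~(\ref{kh}) & Eq.~(\ref{af}) & Ref.~\cite{efg} & Eq.~(\ref{new})\\ \hline
$\rho(770)$ & $1^{--}$ & (0,0) & 775 & 770 & 819 & 776 & 757\\
$\pi(1300)$ & $0^{-+}$ & (0,1) & $1300\pm100$ & 1227 & 1373 & 1292 & 1339\\
$\rho(1450)$ & $1^{--}$ & (0,1) & $1465\pm25$ & 1334 & 1373 & 1486 & 1409\\
$\pi(1800)$ & $0^{-+}$ & (0,2) & $1810\pm10$ & 1678 & 1761 & 1788 & 1752\\
$a_1(1260)$ & $1^{++}$ & (1,0) & $1230\pm40$ & 1280 & 1281 & 1254 & 1236\\
$b_1(1235)$ & $1^{+-}$ & (1,0) & $1230\pm3$ & 1227 & 1281 & 1258 & 1236\\
$a_2(1320)$ & $2^{++}$ & (1,0) & $1318\pm1$ & 1334 & 1281 & 1317 & 1311\\
$a_1(1640)$ & $1^{++}$ & (1,1) & $1655\pm16$ & 1700 & 1690 & 1742 & 1658\\
$a_2(1700)$ & $2^{++}$ & (1,1) & $1706\pm14$ & 1722 & 1690 & 1779 & 1692\\
$\pi_2(1670)$ & $2^{-+}$ & (2,0) & $1671\pm2$ & 1678 & 1666 & 1643 & 1658\\
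$\rho_3(1690)$ & $3^{--}$ & (2,0) & $1689\pm2$ & 1722 & 1666 & 1714 & 1692\\
$a_4(1970)$ & $4^{++}$ & (3,0) & $1967\pm16$ & 2037 & 1987 & 2018 & 2002\\
$a_0(1450)$ & $0^{++}$ & (1,0) & $1439\pm34$ & 1506 & 1281 & -- & 1311\\
$\rho(1700)$ & $1^{--}$ & (2,0) & $1720\pm20$ & 1722 & 1666 & -- & 1692\\ \hline
\multicolumn{4}{l}{rms error, first 12 states} & 65 & 48 & 40 & 29\\
\multicolumn{4}{l}{rms error, all 14 states} & 63 & 63 & -- & 44\\ \hline
\end{tabular}
\end{center}

\end{document}
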